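\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand\eps{\varepsilon}
\newcommand\rout{r^{out}}
\newcommand\rin{r^{in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{On Approximating Directed Diameter\\ without Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How quickly can the largest distance in a directed graph be approximated within
a factor below $2$? Abboud, Dalirrooyfard, Li and Vassilevska Williams (2023)
were the first to beat time $m^{1.5}$ on graphs with $m$ edges. They gave an
infinite family of randomized algorithms, based on fast matrix multiplication,
with approximation factors $7/4+\eps$, $15/8+\eps$, and so on.

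We give a short proof of their theorem, in a stronger form. A single
deterministic algorithm computes a $7/4$-approximation of the diameter of a
weighted directed graph in $\tilde O(m^{7/5})$ time. It is faster and more
accurate than every member of the family, even if the matrix multiplication
exponent is $2$. Its only tools are Dijkstra's algorithm and greedy hitting
sets, so it also answers their question of whether time $m^{1.5}$ can be beaten
combinatorially.
\end{abstract}

\section{Introduction}

A graph has diameter $D=\max_{u,v}d(u,v)$, where $d(u,v)$ is the length of a
shortest path from $u$ to $v$. A $c$-approximation of the diameter is a number
between $D/c$ and $D$. Determining how much time is needed for each factor $c$
is a basic task in fine-grained complexity.

Our graphs have $n$ vertices, $m$ edges and nonnegative edge weights. Under the
Strong Exponential Time Hypothesis, for each integer $k\ge2$, a constant factor
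below $2-1/k$ requires time $m^{1+1/(k-1)-o(1)}$ \cite{RV13,DW21,Li21,DLV21}.
On the algorithmic side, until 2023 the tradeoff for sparse directed graphs
consisted of three points:\footnote{We write $\tilde O(\cdot)$ to hide factors
polylogarithmic in $m$. Adding or comparing two weights takes constant time.}
\begin{enumerate}
\item factor $1$ in $\tilde O(mn)$ time, by a search from every vertex;
\item factor $3/2$ in $\tilde O(m^{3/2})$ time \cite{RV13,CLRSTV14};
\item factor $2$ in $\tilde O(m)$ time, by searching out of and into one vertex.
\end{enumerate}
Cairo, Grossi and Rizzi \cite{CGR16} had found infinitely many further points
for undirected graphs, up to a small additive error. The main theorem of Abboud,
Dalirrooyfard, Li and Vassilevska Williams is a directed counterpart. In its
statement, $2\le\omega<3$ is the matrix multiplication exponent.

\begin{theorem}[{\cite[Theorem 1.1]{ADLV23}}]
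\label{thm:adlv}
Fix an integer $j\ge0$, and set $k=2^{j+2}$ and
\[
\alpha=\frac{2\left(\frac{2}{\omega-1}\right)^j-\frac{(\omega-1)^2}{2}}
            {\left(\frac{2}{\omega-1}\right)^j(7-\omega)-\frac{\omega^2-1}{2}}.
\]
For any $\eps>0$, which may depend on $m$, the diameter of a weighted directed
graph can be $(2-\frac1k+\eps)$-approximated by a randomized algorithm in time
$\tilde O(m^{1+\alpha}/\eps)$.\footnote{As usual, $\eps\le1$ is understood. For
larger $\eps$ the factor exceeds $2$, and near-linear time suffices.}
\end{theorem}

The proof in \cite{ADLV23} reduces to bounded degree and binary searches for the
diameter. It then samples vertices at $j+1$ scales, whose sizes solve a
recurrence. At each scale it rounds the distances and computes $O(1/\eps)$
sparse matrix products. Matrix multiplication is used even for $j=0$ and
unweighted graphs, and the authors leave the following question open.

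\begin{center}
\emph{Can a combinatorial algorithm approximate directed diameter within a
constant factor below $2$, in time $O(m^{1.5-\delta})$ for some $\delta>0$?}
\end{center}

\paragraph*{One Algorithm is Enough.}
We answer this question positively, and the answer gives a simpler proof of all
of Theorem~\ref{thm:adlv}.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given a directed graph with nonnegative
edge weights and diameter $D$, returns in $\tilde O(m^{7/5})$ time a number
$\hat D$ with $4D/7\le\hat D\le D$.
\end{theorem}

Theorem~\ref{thm:adlv} follows because $2-1/k\ge7/4$ and $\alpha>2/5$ for every
$j$ and every possible value of $\omega$. With the bound on $\omega$ used in
\cite{ADLV23}, the exponent $1+\alpha$ starts near $1.458$ and tends to about
$1.432$. If $\omega=2$, it starts at $10/7$ and tends to $7/5$.

\paragraph*{Dijkstra is Enough.}
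The algorithm has three rounds. Each round runs Dijkstra's algorithm for a
limited number of edges from many sources, and computes a hitting set for these
searches. There is no degree reduction, binary search, sampling, recurrence,
rounding or matrix product. The analysis consists of a few triangle inequalities
and assumes nothing beyond the correctness and running time of Dijkstra's
algorithm.

\subsection{Related Work}

The closest work is \cite{ADLV23}, and we keep the plan of its
$7/4$-approximation: find representatives within $D/7$ of the two ends of a
diameter, grow balls of radius $2D/7$ around them, and test whether the balls
meet. What is new here is the way this test is carried out. We know of no other
proof of Theorem~\ref{thm:adlv}. The same paper also has conditional lower
bounds for roundtrip diameter, which are independent of that theorem and are not
treated here.

Our first round comes from the $3/2$-approximation algorithms. Aingworth,
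Chekuri, Indyk and Motwani \cite{ACIM99} introduced the idea of hitting all
truncated searches and computing all eccentricities in the deepest one. It was
made faster in \cite{RV13}, and Chechik et al.\ \cite{CLRSTV14} removed the
additive error by counting edges rather than vertices. Kirkpatrick, Roditty, Qi
and Vassilevska Williams \cite{KRQV26} recently derandomized these algorithms,
and the undirected scheme of \cite{CGR16}, using greedy hitting sets. Our way of
certifying that two vertices are far apart is a form of the classical stopping
rule for bidirectional search \cite{Nic66}.

We use eccentricity computations to deal with vertices that lie in many balls.
A related idea appears in the shrinking lemma of Kirkpatrick, Kuszmaul,
Temirzinova and Vassilevska Williams \cite{KKTV26}, who obtain an
$\tilde O(m\sqrt n)$-time $2$-approximation of a different parameter, the
meet-diameter.

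\subsection{Organization}

Section~\ref{sec:prelims} defines truncated searches and their hitting sets.
Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Section~\ref{sec:general}
checks that $\alpha>2/5$, which completes the proof of Theorem~\ref{thm:adlv}.

\section{Preliminaries}
\label{sec:prelims}

Let $G=(V,E)$ be the input graph, with edge weights $w$ and $n\ge2$. If $G$ is
not strongly connected, we detect this in linear time and return $\infty$. So
assume that $G$ is strongly connected, and in particular that $n\le m$.

To \emph{probe} a vertex $x$ is to compute $d(x,v)$ and $d(v,x)$ for all
$v\in V$. Probes are always run in $G$, and each takes $\tilde O(m)$ time.

Consider any strongly connected weighted graph on $V$ with $M$ edges, parallel
edges allowed, and an integer $1\le q\le M$. The \emph{$q$-search out of $u$}
runs Dijkstra's algorithm from $u$ and halts as soon as $q$ edges have been
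scanned (relaxed), even in the middle of an adjacency list. Its \emph{radius}
$r(u)$ is the distance from $u$ to the tail of the last scanned edge. The
\emph{label} of a vertex is its tentative distance when the search halts, and a
vertex is \emph{reached} if its label is finite. At most $q+1$ vertices are
reached, including $u$. Storing only their labels, the search takes
$\tilde O(q)$ time.

Dijkstra's algorithm scans edges in nondecreasing order of the distance to their
tails, and it knows this distance when it scans an edge. This gives two facts.
\begin{itemize}
\item[(F1)] An edge $(x,y)$ is scanned if $d(u,x)<r(u)$, and is not scanned if
$d(u,x)>r(u)$.
\item[(F2)] The label of $y$ is at least $d(u,y)$. If $(x,y)$ is scanned, then
the label of $y$ is at most $d(u,x)+w(x,y)$.
\end{itemize}
The \emph{$q$-search into $u$} is the same procedure in the reversed graph.

The only lemma we need is the standard greedy bound for hitting sets
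\cite{Lov75}.

\begin{lemma}
\label{lem:hit}
Given the $q$-searches out of all vertices of a set $U\subseteq V$, one can find
in $\tilde O(M+|U|q)$ time a set $X$ of $O((M/q)\log n)$ vertices such that
every $u\in U$ has some $x\in X$ with $d(u,x)\le r(u)$. The same holds for
searches into the vertices of $U$, with $d(x,u)\le r(u)$.
\end{lemma}

\begin{proof}
Each search scans $q$ of the $M$ edges, so some edge is scanned by at least a
$q/M$ fraction of the searches. Add its tail to $X$. By (F1), this vertex is
within the radius of each of those searches. Discard them and repeat. After $i$
iterations at most $ne^{-iq/M}$ searches remain, which bounds $|X|$. To find the
edges, keep for each edge the number of remaining searches that scan it, in a
priority queue. Discarding a search costs $q$ updates. For searches into $U$,
reverse the graph.
\end{proof}

We call $X$ a \emph{hitting set} for the searches.

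\section{$7/4$-approximation of directed diameter}
\label{sec:alg}

We first explain why the matrix products of \cite{ADLV23} can be avoided. Let
$d(a,b)=D$. Probing any vertex within distance $3D/7$ from $a$ reveals a
distance of at least $4D/7$. If no probe does so, known arguments give sets
$S,T$ of about $m^{3/5}$ vertices that contain some $s$ within $D/7$ from $a$
and some $t$ within $D/7$ to $b$. It remains to recognize a distant pair in
$S\times T$. The obvious method is to list, at each vertex $v$, the members of
$T$ whose in-balls contain $v$. Each member of $S$ then reads all the lists in
its out-ball. This can be too slow, which is why \cite{ADLV23} multiplies
matrices.

However, the reading only has to finish for the one vertex $s$, and the ball of
radius $2D/7$ out of $s$ lies within distance $3D/7$ from $a$. If this ball
holds a large share of all list entries, then a small hitting set \emph{for the
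list entries} lands in it, and a probe succeeds. Otherwise its lists are cheap
to read. We can therefore stop every reading early. Once the list entries are
viewed as extra edges, this is just one more truncated search.

\begin{theorem*}[Theorem~\ref{thm:main}, restated]
There is a deterministic algorithm that, given a directed graph with nonnegative
edge weights and diameter $D$, returns in $\tilde O(m^{7/5})$ time a number
$\hat D$ with $4D/7\le\hat D\le D$.
\end{theorem*}

\begin{proof}
The algorithm is as follows. All hitting sets are computed by
Lemma~\ref{lem:hit}.

\begin{enumerate}
\item\label{step:1}
In $G$, run the $\lceil m^{2/5}\rceil$-search out of every vertex, and let $S$
be a hitting set for these searches. Pick one search of largest radius and probe
every vertex it reached. Do the same with searches into every vertex, and call
that hitting set $T$.

\item\label{step:2}
In $G$, run the $\lceil m^{3/5}\rceil$-search into every $t\in T$, and denote
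its radius by $\rin(t)$. Probe every vertex of a hitting set for these searches.
Form a graph $H$ from $G$ as follows: for each $t\in T$ and each $v\ne t$
reached by its search, add an edge $(v,t)$ whose weight is the label of $v$ in
that search.

\item\label{step:3}
In $H$, run the $\lceil m^{4/5}\rceil$-search out of every $s\in S$, and denote
its radius by $\rout(s)$ and its labels by $\hat d(s,\cdot)$. Probe every vertex
of a hitting set for these searches.

\item\label{step:4}
For all $s\in S$ and $t\in T$, let
\[
\ell(s,t)=\min\bigl\{\hat d(s,t),\ 2\rout(s),\ 2\rin(t)\bigr\}.
\]
Return the largest number $\hat D$ among the values $\ell(s,t)$ and the
distances found by the probes.
\end{enumerate}

By (F2), each added edge $(v,t)$ has weight at least $d(v,t)$. Hence $G$ and $H$
have the same distances, and we write $d$ for both.

\paragraph*{Runtime.}
The searches of Step~\ref{step:1} take $\tilde O(nm^{2/5})\le\tilde O(m^{7/5})$
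time, and $S$ and $T$ have size $\tilde O(m^{3/5})$. The searches of
Step~\ref{step:2} take $\tilde O(m^{6/5})$ time, and their hitting set has size
$\tilde O(m/m^{3/5})=\tilde O(m^{2/5})$. The graph $H$ has $\tilde O(m^{6/5})$
edges. The searches of Step~\ref{step:3} take
$\tilde O(|S|m^{4/5})=\tilde O(m^{7/5})$ time, and their hitting set has size
$\tilde O(m^{6/5}/m^{4/5})=\tilde O(m^{2/5})$. The hitting sets are computed
within the same time bounds. In total there are $\tilde O(m^{2/5})$ probes, each
costing $\tilde O(m)$, and Step~\ref{step:4} inspects $\tilde O(m^{6/5})$ pairs.
The whole algorithm thus takes $\tilde O(m^{7/5})$ time.

\paragraph*{The output is at most $D$.}
Probes find true distances, so it is enough to show that $\ell(s,t)\le d(s,t)$
for all $s\in S$ and $t\in T$. This is immediate unless $s\ne t$ and $d(s,t)/2$
is smaller than both $\rout(s)$ and $\rin(t)$. In that case, take a shortest
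path from $s$ to $t$ in $G$, and an edge $(v,v')$ of it that contains its
midpoint. Then
\[
d(s,v)\le d(s,t)/2<\rout(s)
\qquad\text{and}\qquad
d(v',t)\le d(s,t)/2<\rin(t).
\]
We apply (F1) and (F2) twice. The search into $t$ in Step~\ref{step:2} scanned
$(v,v')$, so $H$ has an edge $(v,t)$ of weight $w(v,v')+d(v',t)=d(v,t)$. The
search out of $s$ in Step~\ref{step:3} scanned this new edge, so
\[
\ell(s,t)\le\hat d(s,t)\le d(s,v)+d(v,t)=d(s,t).
\]

\paragraph*{The output is at least $4D/7$.}
We may assume that every distance found by a probe is less than $4D/7$. Fix
$a,b$ with $d(a,b)=D$. Since $d(a,x)+d(x,b)\ge D$ for all $x$, we get
\begin{equation}
\label{eq:far}
d(a,x)>3D/7\quad\text{and}\quad d(x,b)>3D/7
\qquad\text{for every probed vertex }x.
\end{equation}

We first show that all radii in Step~\ref{step:1} are less than $D/7$. Let $z$
be the source of the chosen outward search, and let $\rho$ be its radius. On a
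shortest path from $z$ to $b$, let $u$ be the first vertex with $d(z,u)\ge\rho$,
or let $u=b$ if there is none. Either $u=z$, or the edge of the path entering
$u$ was scanned, by (F1). So both $z$ and $u$ were reached, and hence probed. By
\eqref{eq:far} we have $u\ne b$, and therefore
\[
\rho\le d(z,u)=d(z,b)-d(u,b)<4D/7-3D/7=D/7.
\]
In particular, the search out of $a$ has radius less than $D/7$, so some
$s\in S$ has $d(a,s)<D/7$. The same argument in the reversed graph gives some
$t\in T$ with $d(t,b)<D/7$.

The hitting set of Step~\ref{step:3} contains a vertex $x$ with
$d(s,x)\le\rout(s)$, and that of Step~\ref{step:2} contains a vertex $y$ with
$d(y,t)\le\rin(t)$. Both were probed. By the triangle inequality,
\eqref{eq:far} and (F2),
\begin{align*}
\rout(s)&\ge d(s,x)\ge d(a,x)-d(a,s)>2D/7,\\
\rin(t)&\ge d(y,t)\ge d(y,b)-d(t,b)>2D/7,\\
\hat d(s,t)&\ge d(s,t)\ge D-d(a,s)-d(t,b)>5D/7.
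\end{align*}
Thus $\hat D\ge\ell(s,t)>4D/7$.
\end{proof}

\section{General approximation of directed diameter}
\label{sec:general}

The full tradeoff now requires only a comparison of exponents.

\begin{proof}[Proof of Theorem~\ref{thm:adlv}]
Run the algorithm of Theorem~\ref{thm:main}. As $k\ge4$, its factor $7/4$ is
less than $2-\frac1k+\eps$. For the running time it suffices to show that
$\alpha>2/5$. Let $\lambda=(2/(\omega-1))^j\ge1$. Then $\alpha=P/Q$, where
\[
P=4\lambda-(\omega-1)^2,
\qquad
Q=2(7-\omega)\lambda-(\omega^2-1)\ge(3-\omega)(5+\omega)>0.
\]
Using $\lambda\ge1$ and $2\le\omega<3$ once more,
\[
5P-2Q=4(\omega-2)\lambda+(\omega-1)(7-3\omega)\ge(3-\omega)(3\omega-5)>0.
\qedhere
\]
\end{proof}

\end{document}
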